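\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\oU}{\overline{U}}
\newcommand{\ou}{\overline{u}}
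\newcommand{\tE}{\widetilde{E}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Stationary characters and a noncommutative Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boutonnet and Houdayer that stationary characters on irreducible higher rank lattices are conjugation invariant, and of the underlying structure theorem for stationary actions on von Neumann algebras. The new ingredient is a Gauss map for actions of Lie groups on von Neumann algebras, obtained from the Leibniz rule. The Nevo--Zimmer theorem is not used, and is recovered as the commutative case.
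\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Margulis' normal subgroup theorem \cite{Ma91} is the first of a series of rigidity results for the conjugation action of a higher rank lattice. Peterson \cite{Pe14} extended it to a classification of the \emph{characters} of such a lattice, that is, of its normalized conjugation invariant positive definite functions. To apply this classification to a given unitary representation one must first produce a character, and for a nonamenable group an averaging argument only produces a \emph{stationary} positive definite function, in the sense of Hartman--Kalantar \cite{HK17}. Boutonnet and Houdayer \cite{BH19} proved that in higher rank, stationarity already forces invariance. The purpose of this paper is to give a simpler proof of their theorem.

\begin{notation}
The following data are fixed in the whole paper.
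\begin{itemize}
\item $G$ is a connected semisimple Lie group with finite center, each simple factor of which has real rank at least two. In particular, $G$ has no compact factor.
\item $K<G$ is a maximal compact subgroup and $P<G$ is a minimal parabolic subgroup. For a parabolic subgroup $Q\supset P$, we write $\nu_Q$ for the $K$-invariant probability measure on $G/Q$, and we view $\rL^\infty(G/Q)$ as a subalgebra of $\rL^\infty(G/P)$.
\end{itemize}
\end{notation}

\begin{defn*}
A \emph{Furstenberg measure} on a lattice $\Gamma<G$ is a fully supported probability measure $\mu$ on $\Gamma$ for which $\nu_P$ is stationary and $(G/P,\nu_P)$ is the Poisson boundary. A \emph{$\mu$-character} is a positive definite function $\varphi$ on $\Gamma$ with $\varphi(e)=1$ and $\sum_{\gamma}\mu(\gamma)\varphi(\gamma^{-1}g\gamma)=\varphi(g)$ for all $g\in\Gamma$.
\end{defn*}

Every lattice carries a Furstenberg measure \cite{Fu67}. Our first goal is \cite[Theorem A]{BH19}.

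\begin{letterthm}[Boutonnet--Houdayer]\label{A}
If $\mu$ is a Furstenberg measure on an irreducible lattice $\Gamma<G$, then every $\mu$-character on $\Gamma$ is conjugation invariant.
\end{letterthm}

The difficulty lies in the structure theorem from which Theorem \ref{A} is deduced. An action $\sigma$ of a group $\Lambda$ on a von Neumann algebra $M$ is \emph{ergodic} if $M^\Lambda=\C1$, and a normal state $\phi$ is \emph{$\mu$-stationary} if $\int_\Lambda\phi\circ\sigma_g^{-1}\dd\mu(g)=\phi$. A probability measure on $G$ is \emph{admissible} if it is absolutely continuous and its support is a neighborhood of $e$. The next statement combines Theorems B and 5.1 of \cite{BH19}.

\begin{letterthm}[Boutonnet--Houdayer]\label{B}
Let $(\Lambda,\mu)$ be either a lattice in $G$ with a Furstenberg measure, or $G$ itself with a left $K$-invariant admissible measure. Let $\Lambda\curvearrowright M$ be an ergodic continuous action on a von Neumann algebra and $\phi$ a $\mu$-stationary normal state on $M$. If $\phi$ is not $\Lambda$-invariant, then for some parabolic subgroup $P\subset Q\subsetneq G$ there is a $\Lambda$-equivariant normal unital $\ast$-embedding $\theta:\rL^\infty(G/Q)\to M$ with $\phi\circ\theta=\nu_Q$.
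\end{letterthm}

For $\Lambda=G$ and $M$ commutative, this is the theorem of Nevo and Zimmer \cite[Theorem 1]{NZ00}. They average along a singular element of $G$ to obtain a quotient action with large stabilizers, and then use the \emph{Gauss map}, which sends a point to the Lie algebra of its stabilizer. A recent quantitative version \cite{GMSY26} follows the same architecture.

A noncommutative algebra has no points, and the lack of a stabilizer map is identified in \cite[Section 5]{BH19} as the main obstacle. The two proofs of Theorem \ref{B} that we know of get around it by reducing to a measure space. The proof in \cite{BH19} embeds $M$ in an algebra induced from $P$, applies a density lemma of Margulis and the splitting theorems of Ge--Kadison and Str\u{a}til\u{a}--Zsid\'o \cite{GK95,SZ98} to find a suitable abelian subalgebra, and then invokes \cite[Theorem 1]{NZ00}. Bader, Boutonnet and Houdayer \cite{BBH21} simplified the reduction for simple groups, using maximal compact models and approximately extremal states in induced algebras. They obtain an abelian subalgebra with large stabilizers, to which they apply the Gauss map technique.

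Our observation is that no reduction is needed, because the Gauss map can be defined directly. For a smooth action on a manifold, the differentials of functions along an orbit span the annihilator of the Lie algebra of the stabilizer. The module spanned by differentials still makes sense for a noncommutative algebra. By the Leibniz rule it is a \emph{bimodule}, so it is the range of a projection with \emph{central} entries. This projection is an equivariant map from the spectrum of the center to a Grassmannian. For $\Lambda=G$, the proof then has three steps.
\begin{itemize}
\item Averaging gives a nontrivial invariant algebra of smooth elements whose derivatives in certain unipotent directions vanish at the base point of $G/P$.
\item In higher rank, the conjugates of these directions span the Lie algebra of $G$. This forces the Gauss map to be nonconstant.
\item Highest weight theory turns a nonconstant equivariant map into a projective space into an equivariant map onto some $G/Q$.
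\end{itemize}
Apart from the Poisson boundary, only textbook facts on Lie groups and operator algebras are used. There is no splitting theorem, no algebra induced from $P$, no disintegration, no separability reduction and no induction on the simple factors. The price is that we differentiate, so the argument does not cover the non-Archimedean fields treated in \cite{BBH21}. The further applications in \cite{BH19} are derived there from Theorems \ref{A} and \ref{B}, and we do not repeat them.

Several parts of the argument are borrowed. The averaging step streamlines those of \cite{NZ00,BH19}. Induction from $\Gamma$ to $G$ is due to \cite{BH19}, and we use it in the language of boundary structures from \cite{BBHP20}. Evaluating continuous elements at the base point comes from \cite{BBH21}, where the use of maximal compact models is credited to Marrakchi. The third step is classical in spirit and uses a recurrence argument as in \cite{Fu76}. The deduction of Theorem \ref{A} from Theorem \ref{B} is that of \cite{BH19}, which builds on \cite{Ha15,HK17}. Bimodules of differentials are a standard tool, see for instance \cite{Co94,We00}. What we believe to be new is their use as a Gauss map.

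\section{Preliminaries}

\subsection{Structure of $G$}\label{sub:G}

We refer to \cite[Chapters VI and VII]{Kn02} and \cite[I.1.2 and IV.2.2]{Ma91}. Write $G=KAN$ and $P=Z_K(A)AN$, and let $\fg$ and $\mathfrak a$ be the Lie algebras of $G$ and $A$. Given a simple restricted root $\alpha$, define $H_\alpha\in\mathfrak a$ by $\alpha(H_\alpha)=0$ and $\beta(H_\alpha)=1$ for the other simple roots $\beta$. Let $L=L_\alpha$ be the centralizer of $H_\alpha$ in $G$ and put $s=\exp(-H_\alpha)$. Let $\fu$ and $\overline{\fu}$ be the sums of the positive and of the negative eigenspaces of $\operatorname{ad}H_\alpha$, and put $U=\exp\fu$, $\oU=\exp\overline{\fu}$. We use the following facts.
\begin{itemize}
\item[(G1)] $P$ contains $s$, and $U$ is a normal subgroup of $P$. For $u\in U$ and $\ou\in\oU$, we have $s^kus^{-k}\to e$ and $s^{-k}\ou s^k\to e$ as $k\to+\infty$.
\item[(G2)] Multiplication $U\times L\times\oU\to G$ is a homeomorphism onto an open conull subset. For $g$ in this subset, we write $l(g)$ for its component in $L$.
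\item[(G3)] $P$ and the groups $L_\alpha$, for $\alpha$ simple, generate $G$.
\end{itemize}

The rank assumption enters only through the next lemma.

\begin{lem}\label{lem:rank}
For every simple root $\alpha$, the set $\Ad(K)\fu$ spans $\fg$.
\end{lem}

\begin{proof}
Since $G=KP$ and $P$ normalizes $\fu$, the span is an ideal. Every simple ideal of $\fg$ has a simple root $\beta\neq\alpha$, and so meets $\fu$ nontrivially.
\end{proof}

Let $V$ be a finite dimensional complex representation of $G$. Elements of $N$ act unipotently, and elements of $A$ are diagonalizable with positive eigenvalues. For a weight $\chi$ of $A$, let $V_\chi$ be the space of \emph{$N$-fixed} vectors of weight $\chi$. It is $P$-invariant.

\begin{lem}\label{lem:weights}
If $g\in G$ and $gV_\chi\cap V_{\chi'}\neq0$, then $\chi=\chi'$ and $gV_\chi=V_\chi$.
\end{lem}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, the subrepresentation $V'$ generated by $V_\chi$ is obtained from $V_\chi$ by applying negative root vectors. So its weights are at most $\chi$, and its full $\chi$-weight space is $V_\chi$. As $V'$ meets $V_{\chi'}$, we get $\chi'\leq\chi$, and $\chi'=\chi$ by symmetry. By the Bruhat decomposition $G=PN_K(A)P$, we may now assume that $g$ normalizes $A$. Then $gV_\chi$ is a full weight space of $V'$ which meets $V_\chi$, so it equals $V_\chi$.
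\end{proof}

\subsection{Boundary structures}

Let $\Lambda$ be $G$ or a lattice in $G$. A \emph{$\Lambda$-von Neumann algebra} is a von Neumann algebra $M$ with an action $\sigma$ of $\Lambda$ whose orbit maps are ultraweakly continuous. The action on $M_\ast$ is then norm continuous \cite[Proposition X.1.2]{Ta03}. A \emph{boundary structure} on $M$ is a $\Lambda$-equivariant faithful normal unital positive map $E:M\to\rL^\infty(G/P)$. Since its range is commutative, $E$ is completely positive.

For $(\Lambda,\mu)$ as in Theorem \ref{B}, the space $(G/P,\nu_P)$ is the Poisson boundary. This holds by definition for a lattice, and by \cite{Fu63} for $G$. It means that the Poisson transform, which sends $f$ to $g\mapsto\int f(gw)\dd\nu_P(w)$, is an isometric bijection from $\rL^\infty(G/P)$ onto the space of bounded functions $h$ on $\Lambda$ satisfying $h(g)=\int h(gg')\dd\mu(g')$.

\begin{lem}\label{lem:poisson}
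Let $(\Lambda,\mu)$ and $(M,\phi)$ be as in Theorem \ref{B}. There is a boundary structure $E$ on $M$ with $\phi=\nu_P\circ E$. If $\phi$ is not invariant, then $E(M)\neq\C1$.
\end{lem}

\begin{proof}
For $x\in M$, the function $g\mapsto\phi(\sigma_g^{-1}(x))$ is bounded and harmonic, so it is the Poisson transform of a unique $E(x)\in\rL^\infty(G/P)$. The map $E$ is equivariant, unital and contractive, hence positive, and $\nu_P\circ E=\phi$. If $x_i\nearrow x$, then $\sup_iE(x_i)\leq E(x)$ and both sides have the same integral, so $E$ is normal. The support of $\phi$ is the least projection $z$ with $E(z)=1$. It is therefore invariant, and $z=1$ by ergodicity. Thus $\phi$ and $E$ are faithful. Finally, if $E(M)=\C1$, then the functions $g\mapsto\phi(\sigma_g^{-1}(x))$ are constant.
\end{proof}

Let $E$ be a unital positive map from a von Neumann algebra $M$ to a commutative one. Its \emph{multiplicative domain} is the $\ast$-subalgebra
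\[
D_E=\{x\in M\mid E(xy)=E(x)E(y)=E(yx)\text{ for all }y\in M\}.
\]
For selfadjoint $x$ one has $E(x)^2\leq E(x^2)$, with equality if and only if $x\in D_E$ \cite[Proposition 1.5.7]{BO08}.

\begin{lem}\label{lem:domain}
If $E$ is a boundary structure, then $E(D_E)$ is a von Neumann subalgebra of $\rL^\infty(G/P)$. If it contains $\rC(G/Q)$, there is an equivariant normal unital $\ast$-embedding $\theta:\rL^\infty(G/Q)\to D_E$ with $E\circ\theta=\id$.
\end{lem}

\begin{proof}
The algebra $D_E$ is invariant and ultraweakly closed, and $E|_{D_E}$ is a normal $\ast$-homomorphism, injective because $E$ is faithful. So it is an equivariant isomorphism onto a von Neumann subalgebra. Take for $\theta$ the restriction of its inverse.
\end{proof}

\subsection{Continuous elements}\label{sub:cont}

Let $M$ be a $G$-von Neumann algebra with a boundary structure $E$. For $f\in\rC_c(G)$, put $\sigma_f(y)=\int_Gf(g)\sigma_g(y)\dd g$. The map $\sigma_f$ is normal, $\|\sigma_f\|\leq\|f\|_1$ and $\sigma_g\sigma_f=\sigma_{\lambda_gf}$, where $\lambda$ is left translation.

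Let $\cA\subset M$ be the $\rC^*$-algebra of elements with norm continuous orbit map. It contains every $\sigma_f(y)$, so it is ultraweakly dense. For $a\in\cA$, the function $E(a)$ is a uniform limit of its convolutions with an approximate identity, so it is continuous. Hence $\psi(a)=E(a)(P)$ defines a $P$-invariant state on $\cA$, and
\begin{equation}\label{eq:psi}
E(a)(gP)=\psi(\sigma_g^{-1}(a))\qquad(a\in\cA,\ g\in G).
\end{equation}
Let $(\pi,\cH,\xi)$ be the GNS triple of $\psi$. The formula $\kappa(h)\pi(a)\xi=\pi(\sigma_h(a))\xi$ defines a strongly continuous unitary representation of $P$ which fixes $\xi$ and satisfies $\kappa(h)\pi(a)\kappa(h)^*=\pi(\sigma_h(a))$. The state $\psi$ need not extend normally to $M$, but the following substitute is enough.

\begin{lem}\label{lem:ascoli}
If a bounded net $y_i$ converges ultraweakly to $y$ in $M$, then $\pi(\sigma_f(y_i))\to\pi(\sigma_f(y))$ in the weak operator topology, for every $f\in\rC_c(G)$.
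\end{lem}

\begin{proof}
Fix $b,c\in\cA$ and put $z_i=b\sigma_f(y_i)c$ and $z=b\sigma_f(y)c$. As $g\to e$, we have $\sup_i\|\sigma_g(z_i)-z_i\|\to0$. So the functions $E(z_i)\in\rC(G/P)$ are bounded and equicontinuous. They converge ultraweakly to $E(z)$, hence uniformly by the Arzel\`a--Ascoli theorem. Evaluating at $P$ gives $\psi(z_i)\to\psi(z)$. This suffices since $\xi$ is cyclic.
\end{proof}

\section{The Gauss map of a bimodule}

For a finite dimensional complex vector space $W$, let $\Gr(W)$ be the compact space of all subspaces of $W$. If $G$ acts on a von Neumann algebra $M_0$ with center $\cZ=\rC(T)$, then each element of $G$ acts by a homeomorphism of the spectrum $T$.

\begin{prop}\label{prop:gauss}
Let $M_0$ be a $G$-von Neumann algebra with center $\cZ=\rC(T)$ and $W$ a finite dimensional complex representation of $G$. Let $\Omega\subset W\otimes M_0$ be an ultraweakly closed $M_0$-subbimodule, invariant under the diagonal action. Then
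\[
T\to\Gr(W):t\mapsto\Omega_t=\{\omega(t)\mid\omega\in\Omega\cap(W\otimes\cZ)\}
\]
is continuous and $G$-equivariant. If it is constant with value $W_0$, then $\Omega=W_0\otimes M_0$.
\end{prop}

\begin{proof}
Equivariance is clear from the definition. Identify $W$ with $\C^n$ and $W\otimes M_0$ with the space of columns $M_0^n$. The matrices whose columns all lie in $\Omega$ form an ultraweakly closed right ideal of $\rM_n(M_0)$. This ideal equals $p\rM_n(M_0)$ for a projection $p$ \cite[Proposition II.3.12]{Ta02}, and so $\Omega=pM_0^n$.

Since $\Omega$ is also a left module, $(1\otimes y)p=p(1\otimes y)p$ for all $y\in M_0$. Taking adjoints, we see that $p$ commutes with $1\otimes M_0$. Thus $p\in\rM_n(\cZ)=\rC(T,\rM_n(\C))$, and $\Omega\cap\cZ^n=p\cZ^n$. It follows that $\Omega_t$ is the range of the orthogonal projection $p(t)$, which gives both remaining assertions.
\end{proof}

\section{Induction of boundary structures}

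Let $\Gamma<G$ be a lattice and $M$ a $\Gamma$-von Neumann algebra with a boundary structure $E$. Normalize Haar measure so that the quotient measure $m$ on $G/\Gamma$ has mass one, and write $(\rho_\gamma\eta)(g)=\eta(g\gamma)$. The induced algebra $\cM$ consists of the elements of $\rL^\infty(G)\ovt M$ fixed by all $\rho_\gamma\otimes\sigma_\gamma$. The group $G$ acts on it by $\lambda\otimes\id$.

Consider $\tE=\id\otimes E:\rL^\infty(G)\ovt M\to\rL^\infty(G\times G/P)$. This map is normal, unital and positive. It is faithful, as one sees by slicing with normal states of $\rL^\infty(G)$. For $F\in\cM$, the function $\tE(F)$ is invariant under $(g,w)\mapsto(g\gamma,\gamma^{-1}w)$. We may thus define
\[
F^\sharp(g\Gamma,w)=\tE(F)(g,g^{-1}w),\qquad\cE(F)(w)=\int_{G/\Gamma}F^\sharp(g\Gamma,w)\dd m(g\Gamma).
\]
The change of variables preserves the measure class and $m$ is $G$-invariant, so $\cE$ is a boundary structure on the $G$-von Neumann algebra $\cM$.

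\begin{prop}\label{prop:induction}
The following assertions hold.
\begin{itemize}
\item[(i)] If $\Gamma\curvearrowright M$ is ergodic, so is $G\curvearrowright\cM$.
\item[(ii)] If $E(M)\neq\C1$, then $\cE(\cM)\neq\C1$.
\item[(iii)] $\rC(G/P)\cap\cE(D_\cE)\subset E(D_E)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We have $\cM^G=\cM\cap(1\otimes M)=1\otimes M^\Gamma$.

(ii) Let $x\in M$ and $\eta\in\rC_c(G)$. A bounded number of the functions $\rho_\gamma\eta$ are nonzero at any point, so $F=\sum_\gamma\rho_\gamma\eta\otimes\sigma_\gamma(x)$ defines an element of $\cM$. Unfolding the integral gives
\[
\cE(F)(w)=\int_G\eta(g)E(x)(g^{-1}w)\dd g.
\]
If these functions are constant for all $\eta$ in an approximate identity, then $E(x)$ is constant.

(iii) It suffices to treat a real continuous function $f=\cE(F)$ with $F\in D_\cE$ selfadjoint. For almost every $w$,
\[
f(w)^2=\Big(\int F^\sharp(\,\cdot\,,w)\dd m\Big)^2\leq\int F^\sharp(\,\cdot\,,w)^2\dd m\leq\int(F^2)^\sharp(\,\cdot\,,w)\dd m=f(w)^2.
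\]
Equality in the first inequality gives $F^\sharp(g\Gamma,w)=f(w)$, that is, $\tE(F)(g,w)=f(gw)$. Equality in the second gives $\tE(F)^2=\tE(F^2)$, that is, $F\in D_{\tE}$. Therefore
\[
\tE(F(1\otimes y))=\tE(F)(1\otimes E(y))=\tE((1\otimes y)F)\qquad(y\in M).
\]
Integrate the first variable against $\eta\in\rC_c(G)$. We find that $x=(\eta\otimes\id)(F)$ belongs to $D_E$, and $E(x)(w)=\int_G\eta(g)f(gw)\dd g$. Along an approximate identity these functions converge uniformly to $f$. Since $E(D_E)$ is closed, it contains $f$.
\end{proof}

\section{The structure theorem for $G$-actions}

This section is devoted to the following result.

\begin{thm}\label{thm:G}
Let $M$ be an ergodic $G$-von Neumann algebra with a boundary structure $E$ such that $E(M)\neq\C1$. Then $\rC(G/Q)\subset E(D_E)$ for some parabolic subgroup $P\subset Q\subsetneq G$.
\end{thm}

We fix $M$ and $E$ as in the theorem and keep the notation $\cA,\psi,\pi,\cH,\xi,\kappa$ of Subsection \ref{sub:cont}.

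\subsection{From projective spaces to flag manifolds}

We first show that it is enough to find a nontrivial projective factor of any kind.

\begin{lem}\label{lem:projective}
Let $V$ be a finite dimensional complex representation of $G$. Assume that there is a $G$-equivariant unital $\ast$-homomorphism $\Theta:\rC(\bP(V))\to M$ whose range is not $\C1$. Then the conclusion of Theorem \ref{thm:G} holds.
\end{lem}

\begin{proof}
By equivariance, $\Theta$ takes values in $\cA$. So $\zeta=\psi\circ\Theta$ is a $P$-invariant probability measure on $\bP(V)$, and \eqref{eq:psi} reads
\begin{equation}\label{eq:zeta}
E(\Theta(F))(gP)=\int_{\bP(V)}F(g\ell)\dd\zeta(\ell).
\end{equation}
Let $h\in A\cup N$. As $h$ is unipotent, or diagonalizable with positive eigenvalues, the sequence $h^n\ell$ converges for every $\ell\in\bP(V)$. Hence, for a metric on $\bP(V)$,
\[
\int\dist(\ell,h\ell)\dd\zeta(\ell)=\int\dist(h^n\ell,h^{n+1}\ell)\dd\zeta(\ell)\longrightarrow0.
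\]
The support of $\zeta$ is therefore fixed pointwise by $A$ and $N$, so it lies in $\bigcup_\chi\bP(V_\chi)$.

The sets $Y_\chi=G\cdot\bP(V_\chi)=K\cdot\bP(V_\chi)$ are compact and $G$-invariant, and they are pairwise disjoint by Lemma \ref{lem:weights}. If $F$ vanishes on their union, then $E(\Theta(|F|^2))=0$ by \eqref{eq:zeta}, and $\Theta(F)=0$ by faithfulness. Thus $\Theta$ factors through the finite direct sum $\bigoplus_\chi\rC(Y_\chi)$. The projections $\Theta(1_{Y_\chi})$ are invariant, so by ergodicity $\Theta$ factors through a single $\rC(Y_\chi)$. In particular, $\zeta$ is supported on $\bP(V_\chi)$.

Let $Q\supset P$ be the stabilizer of $V_\chi$. By Lemma \ref{lem:weights}, the formula $r(g\ell)=gQ$, for $g\in G$ and $\ell\in\bP(V_\chi)$, defines a map $r:Y_\chi\to G/Q$. It is continuous because $K\times\bP(V_\chi)\to Y_\chi$ is a quotient map. By \eqref{eq:zeta}, $E(\Theta(f\circ r))=f$ for all $f\in\rC(G/Q)$. Applying this to $f$ and $f^2$, for real $f$, shows that $\Theta(f\circ r)\in D_E$. So $\rC(G/Q)\subset E(D_E)$.

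Suppose that $Q=G$. Then $V_\chi$ is a representation of $G$ which is trivial on $N$. It is trivial, as $G$ has no compact factor. So $G$ fixes $Y_\chi$ pointwise and $\Theta$ takes values in $M^G=\C1$, contrary to the assumption.
\end{proof}

\subsection{Averaging along a singular element}

Call $b\in M$ \emph{smooth} if its orbit map is smooth in norm. For such $b$ and $X\in\fg$, put $\partial_Xb=\frac{\mathrm d}{\mathrm dt}\big|_{t=0}\sigma_{\exp tX}(b)$.

\begin{lem}\label{lem:average}
There are a simple root $\alpha$ and a $G$-invariant unital $\ast$-algebra $\cB\neq\C1$ of smooth elements of $M$, stable under all $\partial_X$, such that
\begin{equation}\label{eq:vanish}
\psi\big((\partial_Xb)\,c\big)=0\qquad(X\in\fu,\ b,c\in\cB).
\end{equation}
\end{lem}

\begin{proof}
Since $\cA$ is ultraweakly dense and $E(M)\neq\C1$, equation \eqref{eq:psi} shows that $\psi$ is not $G$-invariant. By (G3), we can choose a simple root $\alpha$ and a selfadjoint $a\in\cA$ such that $l\mapsto\psi(\sigma_l(a))$ is not constant on $L=L_\alpha$. Let $x=x^*\in M$ be an ultraweak cluster point of the averages
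\[
a_n=\frac1n\sum_{k=1}^n\sigma_{s^k}(a).
\]
Let $\cB$ be the unital $\ast$-algebra generated by the elements $\sigma_f(x)$, for real $f\in\rC_c^\infty(G)$. Since $\sigma_g\sigma_f=\sigma_{\lambda_gf}$, this algebra is $G$-invariant, consists of smooth elements and is stable under all $\partial_X$.

Let $q$ be the orthogonal projection of $\cH$ onto the $\kappa(s)$-fixed vectors. For $v\in q\cH$ and $u\in U$, (G1) gives $\|\kappa(u)v-v\|=\|\kappa(s^kus^{-k})v-v\|\to0$. So $\kappa(u)q=q$, which is Mautner's phenomenon.

Now let $g=ul\ou$ with $u\in U$, $l\in L$ and $\ou\in\oU$. We have $gs^k=us^k\cdot l_k$, where $l_k=l\,s^{-k}\ou s^k\to l$. Since $us^k\in P$ fixes $q\cH$ pointwise,
\[
\pi(\sigma_{gs^k}(a))\,q=\kappa(u)\kappa(s)^k\,\pi(\sigma_{l_k}(a))\,q.
\]
Here $\sigma_{l_k}(a)\to\sigma_l(a)$ in norm. By von Neumann's ergodic theorem, we get the strong convergence
\[
\pi(\sigma_g(a_n))\,q\longrightarrow\kappa(u)\,q\,\pi(\sigma_l(a))\,q=q\,\pi(\sigma_l(a))\,q.
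\]
By (G2), this applies to almost every $g\in G$. Integrate against $f$, using dominated convergence, and apply Lemma \ref{lem:ascoli} to a subnet of $(a_n)$ converging to $x$. The result is
\begin{equation}\label{eq:limit}
\pi(\sigma_f(x))\,q=\int_Gf(g)\,q\,\pi(\sigma_{l(g)}(a))\,q\dd g.
\end{equation}

Thus the generators of $\pi(\cB)$, which are selfadjoint, preserve $q\cH$. As $\xi\in q\cH$, the vectors $\pi(c)\xi$ with $c\in\cB$ lie in $q\cH$ and are fixed by $U$. For $u\in U$ and $b,c\in\cB$, we obtain
\[
\psi(\sigma_u(b)c)=\langle\pi(b)\kappa(u)^*\pi(c)\xi,\kappa(u)^*\xi\rangle=\psi(bc).
\]
Differentiating in $u$ gives \eqref{eq:vanish}.

Finally, suppose that $\cB=\C1$. Then $x$ is a scalar, being an ultraweak limit of elements $\sigma_f(x)$. By \eqref{eq:limit}, $\int f(g)\psi(\sigma_{l(g)}(a))\dd g=x\int f(g)\dd g$ for all $f$. The continuous function $g\mapsto\psi(\sigma_{l(g)}(a))$ is then constant on the open set $UL\oU$, which contradicts the choice of $a$.
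\end{proof}

\subsection{The bimodule of differentials}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Take $\alpha$ and $\cB$ from Lemma \ref{lem:average}, and let $M_0$ be the ultraweak closure of $\cB$. Let $W=\Hom_\R(\fg,\C)$ with the coadjoint action. We identify $W\otimes M_0$ with $\Hom_\R(\fg,M_0)$, so that the diagonal action is $(g\omega)(X)=\sigma_g(\omega(\Ad(g)^{-1}X))$. For $b\in\cB$, define $db\in W\otimes\cB$ by $db(X)=\partial_Xb$. Then $g(db)=d(\sigma_g(b))$. Put
\[
\Omega=\text{ultraweakly closed linear span of }\{(db)c\mid b,c\in\cB\}.
\]

\begin{claim}\label{claim:bimodule}
$\Omega$ is a nonzero $G$-invariant $M_0$-subbimodule of $W\otimes M_0$.
\end{claim}

It is clearly $G$-invariant and a right $\cB$-module. It is a left $\cB$-module by the Leibniz rule:
\[
b'(db)c=d(b'b)\,c-(db')\,bc.
\]
Being ultraweakly closed, it is an $M_0$-bimodule. If $\Omega=0$, then $db=0$ for all $b\in\cB$. As $G$ is connected, this gives $\cB\subset M^G=\C1$, which is false. This proves the claim.

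\begin{claim}\label{claim:scalar}
If $\tau\in W$ and $\tau\otimes1\in\Omega$, then $\tau=0$.
\end{claim}

For $X\in\fu$, define an ultraweakly continuous linear map $R_X:W\otimes M_0\to\rL^\infty(K)$ by
\[
R_X(\tau\otimes y)(k)=\tau(\Ad(k)X)\,E(y)(kP).
\]
By \eqref{eq:psi}, $R_X(\omega)(k)=\psi((k^{-1}\omega)(X))$ whenever $\omega\in W\otimes\cB$. If $\omega$ has the form $(db)c$, then so does $k^{-1}\omega$, and $R_X(\omega)=0$ by \eqref{eq:vanish}. Therefore $R_X$ vanishes on $\Omega$. If $\tau\otimes1\in\Omega$, the continuous function $k\mapsto\tau(\Ad(k)X)$ is thus zero for every $X\in\fu$. Lemma \ref{lem:rank} gives $\tau=0$, proving the claim.

By Claim \ref{claim:bimodule}, Proposition \ref{prop:gauss} provides a continuous equivariant map $T\to\Gr(W)$, where $\rC(T)$ is the center of $M_0$. The two claims show that $\Omega$ is not of the form $W_0\otimes M_0$, so this map is not constant. Composing it with the Pl\"ucker embedding $\Gr(W)\to\bP(\bigwedge W)$, we get an equivariant unital $\ast$-homomorphism $\rC(\bP(\bigwedge W))\to\rC(T)\subset M$ whose range is not $\C1$. Lemma \ref{lem:projective} concludes the proof.
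\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{B}}

Assume that $\phi$ is not invariant. Lemma \ref{lem:poisson} gives a boundary structure $E$ with $\phi=\nu_P\circ E$ and $E(M)\neq\C1$. We claim that $\rC(G/Q)\subset E(D_E)$ for some parabolic subgroup $P\subset Q\subsetneq G$. If $\Lambda=G$, this is Theorem \ref{thm:G}. If $\Lambda$ is a lattice, Theorem \ref{thm:G} applies to $(\cM,\cE)$ by Proposition \ref{prop:induction}(i) and (ii), and the claim follows from (iii).

Lemma \ref{lem:domain} now yields an equivariant normal unital $\ast$-embedding
\begin{equation}\label{eq:theta}
\theta:\rL^\infty(G/Q)\to D_E\subset M\quad\text{with}\quad E\circ\theta=\id.
\end{equation}
In particular, $\phi\circ\theta=\nu_P|_{\rL^\infty(G/Q)}=\nu_Q$. \qed

\subsection{Proof of Theorem \ref{A}}

Recall that $\Gamma$ is irreducible if $\Gamma G_1$ is dense in $G$ for every nontrivial connected closed normal subgroup $G_1$. We need one classical consequence.

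\begin{lem}\label{lem:free}
Let $\Gamma<G$ be an irreducible lattice and $P\subset Q\subsetneq G$ a parabolic subgroup. If $\gamma\in\Gamma$ is not central in $G$, its fixed point set in $G/Q$ is $\nu_Q$-null.
\end{lem}

\begin{proof}
An analytic transformation of the connected manifold $G/Q$ is the identity if it fixes a set of positive measure. So it suffices to show that $\Gamma\cap G_0$ is central, where $G_0\neq G$ is the kernel of $G\curvearrowright G/Q$. Let $G_1$ be the product of the simple factors of $G$ that are not contained in $G_0$. It is nontrivial and commutes with $G_0$. The discrete group $\Gamma\cap G_0$ is then normalized by the dense subgroup $\Gamma G_1$. Hence it is normal in the connected group $G$, and therefore central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The $\mu$-characters form a convex set, compact for pointwise convergence. By the Krein--Milman theorem, it suffices to treat an extreme point $\varphi$. Let $\gamma\mapsto u_\gamma$ be its GNS representation, $M=\{u_\gamma\mid\gamma\in\Gamma\}''$, and $\phi$ the vector state with $\phi(u_\gamma)=\varphi(\gamma)$. Then $\phi$ is $\mu$-stationary for the action $\sigma_\gamma=\Ad(u_\gamma)$.

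This action is ergodic. Indeed, let $z\neq0,1$ be an invariant projection. It is central, so $0<\phi(z)<1$ because the GNS vector is cyclic. The states $\phi(z\,\cdot\,)/\phi(z)$ and $\phi((1-z)\,\cdot\,)/\phi(1-z)$ are distinct, normal and stationary. They restrict to distinct $\mu$-characters of which $\varphi$ is a proper convex combination, a contradiction.

If $\phi$ is invariant, then $\varphi$ is conjugation invariant. Otherwise, take $E$ and $\theta$ as in \eqref{eq:theta}. For $\gamma\in\Gamma$ and $f\in\rC(G/Q)$, apply $E$ to the relation $u_\gamma\theta(f)=\theta(\gamma f)u_\gamma$. Since $\theta$ takes values in $D_E$, we obtain
\[
E(u_\gamma)\,(f-\gamma f)=0.
\]
Let $f$ run through a countable family separating the points of $G/Q$. It follows that $E(u_\gamma)(gP)=0$ for almost every $gP$ such that $\gamma gQ\neq gQ$. By Lemma \ref{lem:free}, $\varphi(\gamma)=\nu_P(E(u_\gamma))=0$ whenever $\gamma$ is not central. So $\varphi$ is supported on the center of $\Gamma$, and is conjugation invariant in this case as well.
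\end{proof}

\end{document}
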